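# One Convexity Inequality for Fisher Information under Local Differential Privacy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barnes, Chen and Özgür gave four bounds on the trace of the Fisher information of $\varepsilon$-locally private samples, according to the tail of the score. We derive all four, for fully interactive protocols, from one application of Jensen's inequality. If every one-dimensional marginal of the score has $\psi$-Orlicz norm at most $\sigma$, then each sample contributes at most $\sigma^2[\psi^{-1}(e^\varepsilon-1)]^2$. Three of the four bounds come out slightly stronger, and none needs a restriction on $\varepsilon$. We also reprove the resulting minimax rates, replacing the three mechanisms originally used for sparse Bernoulli models by a single non-interactive one.

## I. Introduction

Local differential privacy requires each holder of a sample to randomize it before anyone else sees it. The statistical cost of this requirement has been determined for many models [2]–[4]. A convenient way to measure the cost is to ask how much Fisher information survives, because the van Trees inequality [5] turns an upper bound on that information into a lower bound on the risk of every estimator.

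The main result of Barnes, Chen and Özgür [1, Propositions 2–5 and their interactive extensions] consists of four such upper bounds. When the score has variance at most $I_0$ in every direction, the trace of the information per sample is at most $I_0(e^\varepsilon-1)^2$ and at most $I_0e^\varepsilon$. For $\varepsilon\ge1$, it is at most $2\sigma^2\varepsilon$ for a sub-Gaussian score and $2\sigma^2\varepsilon^2$ for a sub-exponential one. The first bound is proved by splitting an integral according to the sign of the score, and the others by Jensen's inequality under the posterior. Sequential protocols are handled by a chain rule, and the arguments are repeated for blackboard protocols.

The later treatments known to us each cover part of this result. Barnes and Özgür [6] pass through mutual information, which requires a sub-Gaussian score. Asoodeh and Zhang [7] prove a sharp contraction of the information matrix, but taking its trace loses a factor of the dimension. Liu, Chang and Hu [8, Appendix C] reprove the first bound for blackboard protocols.

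In this paper we observe that the four bounds are one inequality. The likelihood of a private output can be scaled to lie between $1$ and $e^\varepsilon$. Since the score has mean zero, we may subtract $1$ from this likelihood *before* applying Jensen's inequality. The resulting factor $e^\varepsilon-1$ is the right one for small and large $\varepsilon$ alike.

Both ingredients have precedents. Removing the smallest likelihood is implicit in [1, Proposition 2], goes back at least to [2], and underlies the privacy blanket of [10]. Jensen's inequality with an Orlicz function is used in [9] and [1]. Our step from one sample to $n$ is the cancellation of cross terms in [1, Appendix E], phrased through conditional independence as in [8].

The contributions are as follows.

- We prove the four bounds together, with no case analysis over tails, privacy levels or models of interaction. The proof, including the two technical facts in the Appendix, uses only elementary measure theory.
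- We recover all three minimax corollaries of [1]. For sparse Bernoulli models, one mechanism and one variance calculation cover every $\varepsilon>0$. In the high privacy regime this removes the interaction used in [1] and weakens the condition on $n$.

### A. Preliminaries

Let $X,X_1,\dots,X_n$ be i.i.d. from $P_\theta$, which has density $f(x|\theta)$ with respect to a $\sigma$-finite measure $\mu$. The parameter ranges over an open subset of $\mathbb R^d$, and the score is $S_\theta(x)=\nabla_\theta\log f(x|\theta)$. We keep the regularity conditions of [1]. For each $j$, the function $\sqrt{f(x|\theta)}$ is continuously differentiable in $\theta_j$ for almost every $x$, and $\mathbb E_\theta[S_{\theta,j}(X)^2]$ is finite and continuous in $\theta_j$. These conditions give the standard identities

$$\nabla_\theta\,\mathbb E_\theta[q(X)]=\mathbb E_\theta[q(X)S_\theta(X)]\quad\text{for bounded measurable }q,\qquad \mathbb E_\theta[S_\theta(X)]=0, \tag{1}$$

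which we verify in Appendix B.

The statistician sees only a transcript $Z$. We call the channel from the samples to $Z$ an *$\varepsilon$-private protocol* if it has two properties.

- **Locality.** With respect to some $\sigma$-finite measure $\nu$, it has a density $Q(z|x_1,\dots,x_n)=\prod_{i=1}^n q_{i,z}(x_i)$, with nonnegative, jointly measurable factors.
- **Privacy.** $\Pr(Z\in E\mid \mathbf x)\le e^\varepsilon\Pr(Z\in E\mid \mathbf x')$ for every event $E$ and all $\mathbf x,\mathbf x'$ that differ in one sample.

For $n=1$ this is an ordinary private mechanism, described by its density as in [1]. Section II-A checks that the interactive models are also included.

**Proposition 1.** *The factors can be rescaled so that, for almost every $z$ and almost every $(x_1,\dots,x_n)$,*

$$Q(z|x_1,\dots,x_n)=c(z)\prod_{i=1}^n q_{i,z}(x_i),\qquad 1\le q_{i,z}\le e^\varepsilon. \tag{2}$$

One divides each factor by its essential infimum. Appendix A deals with the null sets.

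## II. Upper Bounds on Fisher Information

Write $f(z|\theta)$ for the density of the transcript. The quantity to be bounded is

$$\mathsf{Tr}(I_Z(\theta))=\mathbb E\,\|\nabla_\theta\log f(Z|\theta)\|_2^2 .$$

Throughout, $\psi:[0,\infty)\to[0,\infty)$ is convex and strictly increasing with $\psi(0)=0$. Our hypothesis on the score at the point $\theta$ is that, for some $\sigma>0$,

$$\mathbb E\,\psi\big(|\langle u,S_\theta(X)\rangle|/\sigma\big)\le1\quad\text{for every unit vector }u. \tag{3}$$

**Lemma 1.** *Assume (3), and let $1\le q\le e^\varepsilon$. Then $m=\mathbb E[q(X)S_\theta(X)]/\mathbb E[q(X)]$ satisfies*

$$\|m\|_2\le\sigma\,\psi^{-1}(e^\varepsilon-1).$$

*Proof.* Let $w=(q(X)-1)/\mathbb E[q(X)]$, so that $0\le w\le e^\varepsilon-1$ and $\mathbb Ew\le1$. Choose a unit vector $u$ with $\langle u,m\rangle=\|m\|_2$, and put $W=\langle u,S_\theta(X)\rangle$. Since $\mathbb EW=0$, we have $\|m\|_2=\mathbb E[wW]\le\mathbb E[w|W|]$. Jensen's inequality for the weights $w$, with the missing mass $1-\mathbb Ew$ placed at $0$, gives

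$$\psi(\|m\|_2/\sigma)\le\mathbb E\big[w\,\psi(|W|/\sigma)\big]\le e^\varepsilon-1.\qquad\blacksquare$$

**Theorem 1.** *Under (3), every $\varepsilon$-private protocol satisfies*

$$\mathsf{Tr}(I_Z(\theta))\le n\,\sigma^2\,[\psi^{-1}(e^\varepsilon-1)]^2 .$$

*Proof.* By (2), $f(z|\theta)=c(z)\prod_i\mathbb E_\theta[q_{i,z}(X)]$. By (1), the score of the transcript is therefore $\sum_i m_i(z)$, where

$$m_i(z)=\frac{\mathbb E[q_{i,z}(X)S_\theta(X)]}{\mathbb E[q_{i,z}(X)]}.$$

Bayes' rule and (2) show that the samples are independent given $Z$, and that $m_i(Z)=\mathbb E[S_\theta(X_i)\mid Z]$. Hence, for $i\ne l$,

$$\mathbb E\langle m_i(Z),m_l(Z)\rangle=\mathbb E\langle S_\theta(X_i),S_\theta(X_l)\rangle=0.$$

It follows that

$$\mathsf{Tr}(I_Z(\theta))=\sum_{i=1}^n\mathbb E\|m_i(Z)\|_2^2, \tag{4}$$

and Lemma 1 bounds each term. $\blacksquare$

Propositions 2–5 of [1] now follow by substituting four functions $\psi$, shown in order in the table. Each hypothesis is imposed on $W=\langle u,S_\theta(X)\rangle$ for all unit vectors $u$. In the first two rows we take $\sigma=\sqrt{I_0}$, noting that $\mathbb E|W|\le\sqrt{I_0}$. The last two hypotheses are the definitions of *sub-Gaussian* and *sub-exponential with parameter $\sigma$* used in [1].

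| Hypothesis | $\psi(t)$ | Bound on $\mathsf{Tr}(I_Z(\theta))/n$, all $\varepsilon>0$ | Bound in [1] |
|---|---|---|---|
| $\mathbb EW^2\le I_0$ | $t$ | $I_0(e^\varepsilon-1)^2$ | $I_0(e^\varepsilon-1)^2$ |
| $\mathbb EW^2\le I_0$ | $t^2$ | $I_0(e^\varepsilon-1)$ | $I_0e^\varepsilon$ |
| $\mathbb Ee^{W^2/\sigma^2}\le2$ | $e^{t^2}-1$ | $\sigma^2\varepsilon$ | $2\sigma^2\varepsilon$, for $\varepsilon\ge1$ |
| $\mathbb Ee^{\lvert W\rvert/\sigma}\le2$ | $e^t-1$ | $\sigma^2\varepsilon^2$ | $2\sigma^2\varepsilon^2$, for $\varepsilon\ge1$ |

**Remark 1.** Without the subtraction, Jensen's inequality produces a factor $e^\varepsilon$, which does not vanish as $\varepsilon\to0$. This is why [1] needs a separate argument for the first row and assumes $\varepsilon\ge1$ in the last two. For the last row, the argument indicated there gives $\sigma^2(\varepsilon+\log2)^2$. That is at most $2\sigma^2\varepsilon^2$ only when $\varepsilon\ge(\log 2)/(\sqrt2-1)\approx1.67$, so Theorem 1 also confirms the stated constant on the remaining range.

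### A. Interactive Models

It remains to see that the models of [1] are $\varepsilon$-private protocols. As in that paper, each message has a conditional density with respect to a reference measure that does not depend on the samples.

(i) **Sequential interaction.** Node $i$ sends one message through an $\varepsilon$-private mechanism chosen according to the earlier messages. The density of that message is $q_{i,z}(x_i)$, which gives locality. Changing $x_i$ affects only this mechanism, and by a factor of at most $e^\varepsilon$, which gives privacy. Independent mechanisms are a special case.

(ii) **Blackboard interaction.** Nodes write repeatedly, and each message depends on the writer's sample and the current contents of the board. Taking $q_{i,z}(x_i)$ to be the product of the densities of the messages written by node $i$ gives locality. Privacy of the whole transcript is part of the definition of this model.

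This completes the proof of the main result of [1].

## III. Applications

For a parameter set $\Theta$, let

$$R=\inf\,\sup_{\theta\in\Theta}\mathbb E\|\hat\theta(Z)-\theta\|_2^2,\qquad M=\min\{(e^\varepsilon-1)^2,e^\varepsilon\},$$

where the infimum is over all $\varepsilon$-private protocols and estimators. The symbols $\preceq,\succeq,\asymp$ hide absolute constants.

We use the van Trees inequality [5] with the product cosine-squared prior. Suppose that, on a cube $K\subseteq\Theta$ of side $2B$, the density $f(z|\theta)$ is continuously differentiable in each coordinate, its score has mean zero, and $\mathsf{Tr}(I_Z(\theta))\le T$. Then every estimator satisfies

$$\sup_{\theta\in K}\mathbb E\|\hat\theta-\theta\|_2^2\ \ge\ \frac{d^2}{T+\pi^2d/B^2}\ \succeq\ \min\Big\{\frac{d^2}{T},\,dB^2\Big\}. \tag{5}$$

Differentiability holds by Appendix B. The score has mean zero because $\mathbb E\,m_i(Z)=\mathbb E\,S_\theta(X_i)=0$.

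**Corollary 1 (Gaussian location model).** *Let $P_\theta=\mathcal N(\theta,\sigma_0^2I_d)$ and $\Theta=[-B,B]^d$. If $n\min\{\varepsilon^2,\varepsilon\}\ge\sigma_0^2d/B^2$, then*

$$R\succeq\frac{\sigma_0^2d^2}{n\min\{\varepsilon^2,\varepsilon\}}.$$

*Proof.* Here $W\sim\mathcal N(0,\sigma_0^{-2})$. The first row of the table applies with $I_0=\sigma_0^{-2}$, and the third with $\sigma^2=\frac83\sigma_0^{-2}$. So (5) holds with $T=3n\min\{\varepsilon^2,\varepsilon\}/\sigma_0^2$. $\blacksquare$

**Corollary 2 (discrete distributions).** *Let $\Theta$ be the set of distributions on $d+1$ symbols. If $nM\ge d^2$, then $R\succeq d/(nM)$.*

*Proof.* Use the first $d$ probabilities as parameters, and take $K=[\frac1{4d},\frac1{2d}]^d$. On this cube $\theta_{d+1}\ge\frac12$, so

$$\mathbb EW^2=\sum_{j\le d}\frac{u_j^2}{\theta_j}+\frac{(\sum_{j\le d}u_j)^2}{\theta_{d+1}}\le6d.$$

Apply (5) with $T=6dnM$ and $B=1/(8d)$. $\blacksquare$

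**Corollary 3 (sparse Bernoulli models).** *Let $P_\theta=\prod_{j=1}^d\mathsf{Bern}(\theta_j)$ and $\Theta=\{\theta\in[0,1]^d:\sum_j\theta_j\le s\}$, where $1\le s\le d$. Put $L=\max\{1,\log(d/s)\}$.*

*(a) If $\varepsilon\le L$ and $nM\ge d^2/s$, then $R\asymp sd/(nM)$.*

*(b) If $L\le\varepsilon\le sL$ and $n\varepsilon\ge dL$, then $R\asymp s^2L/(n\varepsilon)$.*

*(c) If $\varepsilon\ge sL$, then $R\asymp s/n$.*

*Each rate is attained without interaction.*

This contains the three statements of [1, Corollary 3].

- For $s=1$ and $nM\ge d^2$, parts (a) and (c) give $R\asymp d/(n\min\{M,d\})$, since $M\preceq d$ in (a) and $M\succeq d$ in (c).
- The high privacy statement assumes $\varepsilon\le\log(d/s)$ and $n/\log n\ge20d^3\log d/\min\{\varepsilon^2,1\}$. It is a special case of (a).
- The low privacy statement assumes $s\le d^{1-\delta}$, $20\log d\le\varepsilon\le s\log d$ and $n\varepsilon\ge d\log d$. Then $\delta\log d\le L\le\log d$, so (b) and (c) give the rate $s^2\log d/(n\varepsilon)$, with constants depending on $\delta$.

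## IV. Proof of Corollary 3

### A. Lower Bounds

Take $K=[\frac s{4d},\frac s{2d}]^d$, for which $dB^2\asymp s^2/d$. The coordinates of the score,

$$S_{\theta,j}(X)=\frac{X(j)-\theta_j}{\theta_j(1-\theta_j)},$$

are independent and centered, with variance at most $8d/s$. Thus (5) holds with $T=8dnM/s$, which gives (a).

For (b), let $\xi\sim\mathsf{Bern}(p)$ with $0<p\le\frac12$. Since $p\log(1/p)\le1$,

$$\mathbb E\exp\big((\xi-p)^2\log(1/p)\big)\le1+(1-p)e^p\le2.$$

Each coordinate of the score is therefore sub-Gaussian with squared parameter $\preceq d^2/(s^2L)$ on $K$. A sum of independent centered sub-Gaussian variables with parameters $\sigma_j$ has squared parameter $\preceq\sum_j\sigma_j^2$ [11, Proposition 2.6.1]. So the same bound holds for $W$, and the third row of the table gives $T\preceq n\varepsilon d^2/(s^2L)$. Now (b) follows from (5).

For (c), let $r=\lfloor s\rfloor$ coordinates range over $[\frac14,\frac34]$ and fix the others at zero. In this $r$-dimensional model, (4) and conditional Jensen give $\mathsf{Tr}(I_Z(\theta))\le n\,\mathbb E\|S_\theta(X)\|_2^2\le16nr/3$. Then (5) gives $R\succeq r/n\succeq s/n$.

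### B. One Mechanism for All Regimes

We thin each sample until it usually has at most one nonzero entry, and then apply the optimized unary encoding of [12]. The ratio identity (7) that undoes the thinning adapts the one used in [1] for $s=1$. Mechanisms for vectors with at most $s$ nonzero entries appear in [13], [14]; here only the expected number of nonzero entries is bounded by $s$.

**Proposition 2.** *Let $\kappa(\eta)=4e^\eta/(e^\eta-1)^2$. For every integer $k\ge1$, there are a non-interactive $\varepsilon$-private protocol and an estimator such that, for all $\theta\in\Theta$,*

$$\mathbb E\|\hat\theta-\theta\|_2^2\le\frac{44s}{n}\Big(1+\frac{2s+d\,\kappa(\varepsilon/k)}{k}\Big).$$

*Proof.* View a sample $X$ as a subset of $\{1,\dots,d\}$. Put $\rho=1/(2s)$, $a=1/(e^{\varepsilon/k}+1)$ and $\kappa=\kappa(\varepsilon/k)$. Each node sends $k$ reports, generated independently given its sample, as follows.

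1. Draw a set $A$ that contains each of $1,\dots,d$ independently with probability $\rho$.
2. Set $V_0=\mathbf 1\{X\cap A=\emptyset\}$, and $V_j=\mathbf 1\{X\cap A=\{j\}\}$ for $1\le j\le d$.
3. Release $A$ and independent bits $\beta_j$ for $j\in A\cup\{0\}$. The bit $\beta_j$ has mean $\frac12$ if $V_j=1$, and mean $a$ otherwise.

*Privacy.* At most one $V_j$ equals $1$. Given $A$, the likelihood ratio of the released bits against i.i.d. $\mathsf{Bern}(a)$ bits therefore lies between $\frac1{2(1-a)}$ and $\frac1{2a}$. These endpoints have ratio $e^{\varepsilon/k}$, so the $k$ reports together are $\varepsilon$-private.

*Estimator.* Let $U_j=(\beta_j-a)/(\frac12-a)$ for $j\in A\cup\{0\}$, and $U_j=0$ otherwise. Then

$$\mathbb E[U_j\mid X,A]=V_j,\qquad\mathbb E[U_j^2\mid X,A]=\kappa\,\mathbf 1\{j\in A\cup\{0\}\}+2V_j. \tag{6}$$

Write $p_j=\mathbb EV_j$. Coordinates enter $X\cap A$ independently with probabilities $\rho\theta_j$, so for $j\ge1$,

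$$b_j:=p_0+p_j=\prod_{l\ne j}(1-\rho\theta_l)\ge1-\rho s=\tfrac12,\qquad\theta_j=\frac{p_j}{\rho\,b_j}. \tag{7}$$

Let $\hat p_j$ be the average of $U_j$ over all $nk$ reports, and set

$$\hat b_j=\max\{\hat p_0+\hat p_j,\tfrac12\},\qquad\hat\theta_j=\frac{\hat p_j}{\rho\,\hat b_j}.$$

*Error.* Put $\Delta_j=\hat p_j-p_j$. Since $|\hat b_j-b_j|\le|\Delta_0|+|\Delta_j|$,

$$|\hat\theta_j-\theta_j|=\frac{|\Delta_j/\rho-\theta_j(\hat b_j-b_j)|}{\hat b_j}\le6s|\Delta_j|+2\theta_j|\Delta_0|.$$

The law of total variance gives $n\,\mathbb E\Delta_j^2\le\mathbb E\big[\mathbb E[V_j\mid X]^2\big]+\mathbb E[U_j^2]/k$. For $j\ge1$ we have $\mathbb E[V_j\mid X]\le\rho\,\mathbf 1\{j\in X\}$. Hence, by (6),

$$n\,\mathbb E\Delta_j^2\le\rho^2\theta_j+\frac{\rho(\kappa+2\theta_j)}k\quad(j\ge1),\qquad n\,\mathbb E\Delta_0^2\le1+\frac{\kappa+2}k.$$

Using $\sum_j\theta_j^2\le\sum_j\theta_j\le s$, we conclude that

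$$n\,\mathbb E\|\hat\theta-\theta\|_2^2\le72s^2\sum_{j=1}^dn\,\mathbb E\Delta_j^2+8s\,n\,\mathbb E\Delta_0^2\le26s+\frac{44s(2s+d\kappa)}k.\qquad\blacksquare$$

To finish the proof of Corollary 3, we choose $k$. If $\varepsilon\le L$, take $k=1$. Then $\kappa(\varepsilon)\le11/M$ and $M\le e^L\le ed/s$, so the risk is $\preceq sd/(nM)$. This is (a).

If $\varepsilon\ge L$, take $k=\lfloor\varepsilon/L\rfloor\ge\varepsilon/(2L)$. Then $\varepsilon/k\ge L\ge1$, so $\kappa(\varepsilon/k)\le11e^{-L}\le11s/d$. The risk is $\preceq\frac sn(1+sL/\varepsilon)$, which gives (b) and (c). $\blacksquare$

## Appendix

### A. Proof of Proposition 1

Let $\mathbf x'$ be $\mathbf x$ with $x_i$ replaced by $x_i'$. For each such pair, privacy gives $Q(z|\mathbf x)\le e^\varepsilon Q(z|\mathbf x')$ for almost every $z$. By Fubini's theorem, for almost every $z$ the inequality holds for all $i$ and almost all $(\mathbf x,x_i')$. Fix such a $z$.

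If some factor vanishes almost everywhere, take $c(z)=0$ and replace every factor by $1$. Otherwise, the factors other than the $i$th can be cancelled on a set of positive measure, leaving

$$0<\operatorname{ess\,sup}q_{i,z}\le e^\varepsilon\operatorname{ess\,inf}q_{i,z}<\infty.$$

Divide each factor by its essential infimum, and let $c(z)$ be the product of these infima. $\blacksquare$

### B. Regularity Conditions

We prove (1) by a classical argument (compare [15, Lemma 7.6]). Vary only $t=\theta_j$, and write $g_t=\sqrt{f(\cdot|\theta)}$. The derivative $\dot g_t$ vanishes wherever $g_t$ does, because such a point is a minimum in $t$. Thus $2g_t\dot g_t=S_{\theta,j}\,f$ and $4\int\dot g_t^2\,d\mu=\mathbb E_\theta[S_{\theta,j}(X)^2]$.

Let $h_t$ be either $g_t$ or $\dot g_t$. By assumption, $h_t(x)$ is continuous in $t$ for almost every $x$, and $\int h_t^2\,d\mu$ is continuous in $t$. Fatou's lemma, applied to $2h_t^2+2h_{t_0}^2-(h_t-h_{t_0})^2\ge0$, shows that $t\mapsto h_t$ is continuous in $L^2(\mu)$.

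For bounded $q$, the function $D(t)=\int2q\,g_t\dot g_t\,d\mu$ is therefore continuous, and Fubini's theorem gives

$$\int_{t_0}^{t_1}D(t)\,dt=\int q\,(g_{t_1}^2-g_{t_0}^2)\,d\mu.$$

So $\mathbb E_\theta[q(X)]$ is continuously differentiable in $\theta_j$, with derivative $D(t)=\mathbb E_\theta[q(X)S_{\theta,j}(X)]$. Taking $q=1$ gives $\mathbb E_\theta[S_\theta(X)]=0$. $\blacksquare$
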